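\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[left=1.1in,top=1in,right=1.1in,bottom=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\eHK}{e_{\mathrm{HK}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title[Bertini theorems via transversality]{Bertini theorems for $F$-signature and Hilbert--Kunz multiplicity via transversality}
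\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Bertini theorems of Carvajal-Rojas, Schwede and Tucker for the $F$-signature of pairs and for Hilbert--Kunz multiplicity. For a fixed power of Frobenius, it is enough that the hyperplane be transverse to finitely many smooth strata, and an elementary estimate shows that only finitely many powers matter. Apart from the existence of the limits defining the two invariants, the proof uses only textbook results.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field and $X \subseteq \bP^n_k$ a quasi-projective variety. Bertini's theorem says that smoothness passes from $X$ to a general hyperplane section, and one would like to know which measures of singularity behave equally well. In characteristic $p>0$ the answer depends on the measure. Strong $F$-regularity and sharp $F$-purity pass to general hyperplane sections \cite{SZ}. On the other hand, test ideals need not restrict to test ideals \cite{Byd}, and $F$-rationality can be lost \cite{PSim}. For the $F$-signature $s$ and the Hilbert--Kunz multiplicity $\eHK$, Carvajal-Rojas, Schwede and Tucker proved the following.

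\begin{mainthm*}[\cite{CST}; see Theorem~\ref{thm.main}]
Let $X \subseteq \bP^n_k$ be a normal quasi-projective variety over an algebraically closed field of characteristic $p>0$, let $\Delta \geq 0$ be a $\bQ$-divisor on $X$, and let $\lambda$ be a real number. The following hold for a general hyperplane $H$.
\begin{enumerate}
\item[(a)] If $s(\sO_{X,x},\Delta) > \lambda$ for all $x \in X$, then $s(\sO_{X\cap H,x},\Delta|_{X \cap H}) > \lambda$ for all $x \in X \cap H$.
\item[(b)] If $\eHK(\sO_{X,x}) < \lambda$ for all $x \in X$, then $\eHK(\sO_{X\cap H,x}) < \lambda$ for all $x \in X \cap H$.
\end{enumerate}
\end{mainthm*}

\noindent
The purpose of this paper is to give a simpler proof. It covers the refinements in \cite[Theorems 5.4 and 5.5]{CST} as well: morphisms to $\bP^n_k$ with separably generated residue field extensions, the loci where the inequalities hold, and very general hyperplanes. It also yields the extension of (b) to equidimensional schemes due to Datta and Simpson \cite{DS}; see Remark~\ref{rem.DS}.

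The proofs in \cite{CST} and \cite{DS} verify the axioms of Cumino, Greco and Manaresi \cite{CGM}. One first passes from $X$ to the geometric generic hyperplane section, and then spreads out to closed fibers. In \cite{CST}, the first step requires extending Yao's theorem on flat maps with regular fibers \cite{Yao} to pairs. The second uses the global invariants of \cite{DPY}, a uniform bound of P\'erez, Tucker and Yao, and the correspondence between divisors and relative Frobenius maps. We need none of these tools, nor the semicontinuity of $s$ and $\eHK$.

Instead, we compare $X$ with $Y = X \cap H$ directly at their common closed points $y$. Write $f$ for either $\eHK$ or $-s$, and $f_e$ for the $e$-th term of the sequence whose limit defines $f$. We prove two inequalities.
\begin{itemize}
\item[(I)] For fixed $e$ and general $H$, we have $f_e(Y,y) \leq f_e(X,y)$ for all $y$.
\item[(II)] There is a constant $C$ such that, for general $H$, we have $f(Y,y) \leq f_e(Y,y) + C/p^e$ for all $y$ and all $e$.
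\end{itemize}
Finitely many of the open sets $\{f_e + C/p^e < \lambda\} \subseteq X$ cover the locus $\{f<\lambda\}$, and the theorem follows.

The main simplification is (I), which we deduce in Section~\ref{sec.transverse} from generic freeness and the classical Bertini theorem. The closest earlier argument we know is that of Ajit and Bertucci \cite{AB}, who show that Hilbert--Samuel multiplicity is preserved by sections transverse to a normally flat stratification. (A draft by the same authors on $F$-singularities over finite fields is cited in \cite{AA}; we have not seen it.) Our replacement for normal flatness is a freeness condition of the kind used to study semicontinuity and equimultiplicity in \cite{Kun,SB,Smi1,PSmi}, and the way we restrict $p^{-e}$-linear maps to a hypersurface goes back to Fedder \cite{Fed}.

Inequality (II) is a one-sided, closed-point form of the uniform convergence in \cite[Section 4]{CST}. We prove it from scratch in Section~\ref{sec.uniform}. The length comparison there is the method of \cite{Mon,Tuc,PT}, which \cite{CST} also follows, and the error term is bounded by Noether normalization over the base, as in \cite{Smi2}.

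\section{Preliminaries}

Throughout, $k$ is algebraically closed of characteristic $p>0$, varieties are integral, and $q = p^e$ with $e \geq 1$. For an $R$-module $M$, we write $F^e_*M$ for the group $M$ with $r \in R$ acting as $r^q$. Length is denoted by $\ell$. Since $k$ is perfect, $F^e_*$ preserves finite generation and length of modules over a finitely generated $k$-algebra.

\subsection{Hilbert--Kunz multiplicity and $F$-signature}

Let $R$ be a finitely generated $k$-algebra of pure dimension $d$. We treat two cases in parallel.

\begin{definition}
For $P \in \Spec R$, define an ideal $J_e(P) = J^R_e(P) \supseteq P^{[q]}$ as follows.
\begin{itemize}
\item[(HK)] Set $J_e(P) = P^{[q]}$.
\item[(FS)] Assume that $R$ is normal and $\Delta \geq 0$ is a $\bQ$-divisor on $\Spec R$. Set
\begin{align*}
\sC_e(R,\Delta) &= \operatorname{Hom}_R\bigl(F^e_*R(\lceil (q-1)\Delta \rceil), R\bigr),\\
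J_e(P) &= \{ r \in R \mid \phi(r) \in P \text{ for all } \phi \in \sC_e(R,\Delta) \}.
\end{align*}
\end{itemize}
Taking the sign $+$ in case (HK) and $-$ in case (FS), put
\[
f_e(R,P) = \pm \frac{\ell\bigl(R_P/J_e(P)R_P\bigr)}{q^{\height P}}
\qquad\text{and}\qquad
f(R,P) = \lim_{e \to \infty} f_e(R,P).
\]
The limit exists by \cite{Mon} in case (HK) and by \cite{Tuc,BST,PT} in case (FS). By definition, it is $\eHK(R_P)$ in the first case and $-s(R_P,\Delta)$ in the second.

In case (FS), generators $\phi_1,\dots,\phi_\nu$ of the $R$-module $\sC_e(R,\Delta)$ give an $R$-linear map
\begin{equation}\label{eq.Phi}
\Phi \colon F^e_*R \to R^{\oplus \nu} \quad\text{with}\quad F^e_*J_e(P) = \Phi^{-1}(P^{\oplus \nu}) \text{ for all } P.
\end{equation}
\end{definition}

\begin{lemma}\label{lem.usc}
The function $P \mapsto f_e(R,P)$ is upper semicontinuous. Consequently, $f(R,P) \leq f(R,Q)$ whenever $P \subseteq Q$.
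\end{lemma}

\begin{proof}
The residue field satisfies $[k(P):k(P)^q] = q^{d - \height P}$, so $q^d\,|f_e(R,P)|$ is the dimension of $F^e_*(R_P/J_e(P)R_P)$ over $k(P)$. In case (HK) this is the dimension of $F^e_*R \otimes k(P)$, which is upper semicontinuous. In case (FS) it is the rank of $\Phi \otimes k(P)$, which is lower semicontinuous. Thus $f_e$ is upper semicontinuous in both cases. In particular $f_e(R,P) \leq f_e(R,Q)$, and we let $e \to \infty$.
\end{proof}

When $R$ is normal, we extend each $R$-linear map $\phi \colon F^e_*R \to R$ to the total ring of fractions. Whether $\phi$ lies in $\sC_e(R,\Delta)$ can then be checked at the height one primes. A check at these primes also shows that $\phi$ carries $R(qD)$ into $R(D)$ for every Weil divisor $D$.

\subsection{Hyperplane sections and divisors}

\begin{setting}\label{set}
Let $X = \Spec R$ be an affine variety of dimension $d$ over $k$, and let $\psi = (x_1,\dots,x_n) \colon X \to \bA^n_k$ be a nonconstant morphism such that $k(x)$ is separably generated over $k(\psi(x))$ for all $x \in X$. For $a = (a_0,\dots,a_n) \in k^{n+1}$, put
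\[
h = a_0 + a_1x_1 + \dots + a_nx_n, \qquad S = R/hR, \qquad Y = \Spec S.
\]
A statement holds for \emph{general} $h$ if it holds for all $a$ in a dense open subset of $k^{n+1}$. We use the same letter for a prime of $R$ containing $h$ and for its image in $S$.
\end{setting}

For a prime $P$, the condition $h \in P$ defines a proper linear subspace of $k^{n+1}$. Hence a general $h$ avoids any given finite set of primes. In particular $h \neq 0$, so every component of $Y$ has dimension $d-1$.

\begin{lemma}\label{lem.strata}
In Setting~\ref{set}, suppose that a dense open subset $W_P \subseteq \Spec R/P$ is given for each prime $P$. Then, for general $h$, every maximal ideal $\m \ni h$ lies in some $W_P$ such that $(R/P)_\m$ is regular and $h$ is part of a regular system of parameters of $(R/P)_\m$.
\end{lemma}

\begin{proof}
By separability, we may shrink each $W_P$ so that $\psi$ induces a smooth morphism from $W_P$ to a smooth locally closed subvariety $Z_P \subseteq \bA^n_k$. By Noetherian induction, finitely many of the $W_P$ cover $X$. The hyperplanes containing an embedded tangent space of $Z_P$ form a family of dimension at most $\dim Z_P + (n-1-\dim Z_P) < n$. So a general hyperplane is transverse to each of the finitely many $Z_P$ in question. Its preimage in the smooth variety $W_P$ is then a smooth divisor, possibly empty, which is the assertion.
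\end{proof}

The next fact is well known. We include the short proof.

\begin{lemma}\label{lem.normal}
In Setting~\ref{set}, suppose that $X$ is normal. For general $h$, the scheme $Y$ is normal, and its points of codimension at most one lie in $X_{\mathrm{reg}}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.strata}, $h \notin \m^2$ for every maximal ideal $\m$, so $Y \cap X_{\mathrm{reg}}$ is regular. If $X$ is singular, then by normality the ideal of its singular locus contains a regular sequence $u,v$. A general $h$ avoids the associated primes of $R/(u,v)$. For $Q \in Y \setminus X_{\mathrm{reg}}$, the sequence $u,v,h$ is then regular in $R_Q$, so $\operatorname{depth} S_Q \geq 2$. Both claims follow, the first by Serre's criterion.
\end{proof}

In case (FS), we always take $h$ as in Lemma~\ref{lem.normal} and outside the primes defining the components of $\Delta$. Restricting local equations on $X_{\mathrm{reg}}$ then defines the $\bQ$-divisor $\Delta|_Y$. The ideals $J^S_e$ and the functions $f_e(S,-)$ and $f(S,-)$ are formed with respect to $\Delta|_Y$.

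\section{Frobenius colengths of transverse sections}
\label{sec.transverse}

In this section $e$ is fixed, and our goal is inequality (I). We begin by restricting maps from $X$ to $Y$.

\begin{lemma}\label{lem.restrict}
In Setting~\ref{set} and case \textup{(FS)}, let $\m \ni h$ be a maximal ideal. If the image of $r \in R$ lies in $J^S_e(\m)$, then $h^{q-1}r \in J^R_e(\m)$.
\end{lemma}

\begin{proof}
Let $\phi \in \sC_e(R,\Delta)$. The map $\phi(h^{q-1}\,\cdot\,)$ carries $hR$ into $hR$, so it induces an $S$-linear map $\overline{\phi} \colon F^e_*S \to S$. It suffices to show that $\overline{\phi} \in \sC_e(S,\Delta|_Y)$, since then $\phi(h^{q-1}r) \in \m$.

Let $Q$ be a height one prime of $S$. As $R_Q$ is regular, $\lceil (q-1)\Delta \rceil$ has a local equation $w \in R_Q$, and $\phi = \theta(w\,\cdot\,)$ for some $\theta \colon F^e_*R_Q \to R_Q$. Hence $\overline{\phi} = \overline{\theta}(w\,\cdot\,)$ carries $w^{-1}S_Q$ into $S_Q$. This is enough, because the divisor of $w$ on $\Spec S_Q$ is integral and at least $(q-1)\Delta|_Y$.
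\end{proof}

\begin{proposition}\label{prop.fixed}
In Setting~\ref{set}, fix $e \geq 1$. For general $h$ and every maximal ideal $\m \ni h$,
\[
f_e(S,\m) \leq f_e(R,\m),
\]
with equality in case \textup{(HK)}.
\end{proposition}

\begin{proof}
Write $J_e = J_e^R$. For each prime $P$, we claim that there is a dense open subset $W_P \subseteq \Spec R/P$ such that
\begin{itemize}
\item[(i)] the $R/P$-module $F^e_*(R/J_e(P))$ is locally free on $W_P$, and
\item[(ii)] $J_e(\m) = J_e(P) + \m^{[q]}$ for every maximal ideal $\m \in W_P$.
\end{itemize}
Condition (i) is generic freeness, and (ii) is trivial in case (HK). In case (FS), the map $\Phi$ of \eqref{eq.Phi} induces an injection $F^e_*(R/J_e(P)) \to (R/P)^{\oplus \nu}$. Shrink $W_P$ so that the cokernel is locally free. The map then stays injective modulo any $\m \in W_P$. That is, $\Phi$ induces an injection $F^e_*\bigl(R/(J_e(P)+\m^{[q]})\bigr) \to (R/\m)^{\oplus \nu}$, which is (ii).

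Apply Lemma~\ref{lem.strata} to these sets. Given $\m \ni h$, we obtain a prime $P$ with $\m \in W_P$ and a regular system of parameters $z_1,\dots,z_j,h$ of $(R/P)_\m$. Put
\[
T = R_\m \big/ \bigl(J_e(P) + (z_1^q,\dots,z_j^q)\bigr).
\]
By (i), $F^e_*T$ is free (possibly zero) over the discrete valuation ring $R_\m/(P,z_1,\dots,z_j)$, which has uniformizer $h$. Thus multiplication by $h^q$, and hence by $h$, is injective on $T$. By (ii) and the inclusion $P^{[q]} \subseteq J_e(P)$, we have $T/h^qT = R/J_e(\m)$, and so $T/hT = S/J_e(\m)S$. It follows that
\[
\ell\bigl(R/J_e(\m)\bigr) = q \cdot \ell\bigl(S/J_e(\m)S\bigr)
\qquad\text{and}\qquad
\bigl(J_e(\m) : h^{q-1}\bigr) = J_e(\m) + hR.
\]
In case (HK) we have $J^S_e(\m) = J_e(\m)S$. In case (FS), the second equality and Lemma~\ref{lem.restrict} give $J^S_e(\m) \subseteq J_e(\m)S$. Dividing the first equality by $q^d$ finishes the proof.
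\end{proof}

\section{$F$-signature and Hilbert--Kunz multiplicity of general sections}
\label{sec.uniform}

We now turn to inequality (II). The first step is to approximate $F_*S$ by a free module, with an error that is bounded independently of $h$. Put $N = p^{d-1}$.

\begin{lemma}\label{lem.free}
In Setting~\ref{set}, fix $0 \neq g \in R$. There is an integer $M \geq 0$ such that, for general $h$, there are $c \in S$ and an $S$-linear map $\alpha \colon S^{\oplus N} \to F_*S$ with the following properties.
\begin{enumerate}
\item[(a)] The cokernel of $\alpha$ is killed by $c$.
\item[(b)] The element $gc$ lies in no minimal prime of $S$, and $\ell\bigl(S/(gc,\m^{[q]})\bigr) \leq Mq^{d-2}$ for all maximal ideals $\m$ of $S$ and all $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B = R[t_1,\dots,t_n]$ be a polynomial ring over $R$, and put $t_0 = -\sum_{i=1}^n t_ix_i$. Then $S = B/(t_0-a_0,\dots,t_n-a_n)$, and the subring $B' = R^p[t_0,\dots,t_n]$ of $B$ maps onto $S^p$.

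Let $L = \Frac R$. It is separable over $E = k(x_1,\dots,x_n) \neq k$, so $E \cap L^p = E^p \neq E$. Hence some $x_i$ lies outside $L^p$, and $t_0$ has degree $p$ over $L^p(t_1,\dots,t_n)$. Since $[L:L^p] = p^d$, the finite $B'$-module $B$ has rank $N$. We can therefore choose $b_1,\dots,b_N \in B$ and $0 \neq c \in B'$ with $cB \subseteq \sum_i B'b_i$. Passing to $S$ gives $c^pS \subseteq cS \subseteq \sum_i S^pb_i$. Thus (a) holds for $\alpha(s_1,\dots,s_N) = \sum_i s_i^pb_i$.

For (b), use $t_0,\dots,t_n$ to view $B$ as an algebra over the coordinate ring $A$ of $\bA^{n+1}_k$. We have $\dim B/gcB \leq d+n-1$, so the generic fiber of $B/gcB$ over $A$ has dimension at most $d-2$. If this fiber is empty, as it is when $d=1$, then $S/gcS = 0$ for general $h$ and we take $M=0$. Otherwise, apply Noether normalization to it and clear denominators. This gives $0 \neq u \in A$ and a finite, not necessarily injective, map of $A$-algebras
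\[
A_u[y_1,\dots,y_{d-2}] \to (B/gcB)_u.
\]
Let $M$ be the size of a set of module generators. If $u(a) \neq 0$, then $S/gcS$ is generated by $M$ elements as a module over $k[y_1,\dots,y_{d-2}]$. In particular $\dim S/gcS \leq d-2$, so $gc$ lies in no minimal prime of $S$. A maximal ideal $\m \ni gc$ contracts to a maximal ideal $\mathfrak{n}$ of $k[y_1,\dots,y_{d-2}]$, and $\mathfrak{n}^{[q]}$ has colength $q^{d-2}$, which gives the bound. If $gc \notin \m$, the length is zero.
\end{proof}

\begin{proposition}\label{prop.uniform}
In Setting~\ref{set}, there is a constant $C$ such that a general $h$ has the following property: for all maximal ideals $\m$ of $S$ and all $e \geq 1$,
\[
f(S,\m) \leq f_e(S,\m) + \frac{C}{p^e}.
\]
\end{proposition}

\begin{proof}
Take $g=1$ in case (HK), and take $0 \neq g \in R$ with $\Div(g) \geq \Delta$ in case (FS). Let $M$, $c$ and $\alpha$ be as in Lemma~\ref{lem.free}. Localize $S$ at $\m$, and write $J_e = J^S_e(\m)$ and $\ell_e = \ell(S/J_e)$. With the sign $+$ in case (HK) and $-$ in case (FS), we will show that
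\begin{equation}\label{eq.step}
\pm(\ell_{e+1} - N\ell_e) \leq NMq^{d-2}.
\end{equation}
After division by $Nq^{d-1}$, this reads $f_{e+1}(S,\m) \leq f_e(S,\m) + M/p^e$. Summing the geometric series then proves the proposition with $C = 2M$.

\emph{Case} (HK). Reducing $\alpha$ modulo $\m^{[q]}$ gives a map $(S/J_e)^{\oplus N} \to F_*(S/J_{e+1})$. Its cokernel is a quotient of $F_*\bigl(S/(c^p,\m^{[pq]})\bigr)$. Filtering by powers of $c$, we see that this has length at most $p \cdot M(pq)^{d-2} = NMq^{d-2}$. This proves \eqref{eq.step}.

\emph{Case} (FS). Now $S$ is a normal domain, $gc \neq 0$, and $F_*S$ has rank $N$. Since $\alpha$ has torsion cokernel, it is injective. Define
\[
\beta \colon F_*S \to S^{\oplus N}, \qquad \beta(v) = g\,\alpha^{-1}(c \cdot v).
\]
Then $\beta \circ \alpha$ is multiplication by $gc$, and each component of $\beta$ has the form $g\phi$ for an $S$-linear map $\phi \colon F_*S \to S$.

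Put $D_e = \lceil (q-1)\Delta|_Y \rceil$. The integral divisor $p(D_e + \Div_Y(g))$ is at least $pq\Delta|_Y$, hence at least $D_{e+1}$. So $\phi$ carries $S(D_{e+1})$ into $S(D_e + \Div_Y(g))$, and $g\phi$ carries it into $S(D_e)$. Consequently $\theta \circ (g\phi) \in \sC_{e+1}(S,\Delta|_Y)$ for every $\theta \in \sC_e(S,\Delta|_Y)$, which shows that $g\phi(J_{e+1}) \subseteq J_e$. Therefore $\beta$ induces a map $F_*(S/J_{e+1}) \to (S/J_e)^{\oplus N}$. Its cokernel is a quotient of $\bigl(S/(gc,\m^{[q]})\bigr)^{\oplus N}$, and \eqref{eq.step} follows.
\end{proof}

\section{Bertini theorems for $F$-signature and Hilbert--Kunz multiplicity}

We now combine the two propositions. When $\psi$ is an embedding, parts (a) and (b) below give the Main Theorem. Together, the three parts contain all the assertions of \cite[Theorems 5.4 and 5.5]{CST}.

\begin{theorem}\label{thm.main}
Let $X$ be a variety over $k$, let $\psi \colon X \to \bP^n_k$ be a morphism with separably generated residue field extensions, and let $\lambda$ be a real number. For a hyperplane $H \subseteq \bP^n_k$, put $Y = \psi^{-1}(H)$. In the statements on $F$-signature, assume that $X$ is normal and that $\Delta \geq 0$ is a $\bQ$-divisor on $X$.
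\begin{enumerate}
\item[(a)] For general $H$, the scheme $Y$ is normal, and for every point $y \in Y$,
\[
s(\sO_{X,y},\Delta) > \lambda \quad\Longrightarrow\quad s(\sO_{Y,y},\Delta|_Y) > \lambda.
\]
\item[(b)] For general $H$ and every point $y \in Y$,
\[
\eHK(\sO_{X,y}) < \lambda \quad\Longrightarrow\quad \eHK(\sO_{Y,y}) < \lambda.
\]
\item[(c)] If $k$ is uncountable, then for very general $H$ and every closed point $y \in Y$,
\[
s(\sO_{Y,y},\Delta|_Y) \geq s(\sO_{X,y},\Delta) \qquad\text{and}\qquad \eHK(\sO_{Y,y}) = \eHK(\sO_{X,y}).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
If $\psi$ is constant, then $Y$ is empty for general $H$. Otherwise, cover $X$ by finitely many affine open sets, each mapping into a standard chart of $\bP^n_k$. It suffices to treat each of them, so we may work in Setting~\ref{set}. The normality of $Y$ is Lemma~\ref{lem.normal}.

For (a), we work in case (FS) and put $\mu = -\lambda$. For (b), we work in case (HK) and put $\mu = \lambda$. Let $C$ be the constant of Proposition~\ref{prop.uniform}. The sets
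\[
V_e = \{ P \in X \mid f_e(R,P) + C/p^e < \mu \}
\]
are open by Lemma~\ref{lem.usc}, and their union contains every $P$ with $f(R,P) < \mu$. Since $X$ is Noetherian, this union equals $V_1 \cup \dots \cup V_{e_0}$ for some $e_0$. Take $h$ general enough for Proposition~\ref{prop.uniform}, and for Proposition~\ref{prop.fixed} with $e = 1,\dots,e_0$.

Let $P \in Y$ satisfy $f(R,P) < \mu$. Then $P \in V_e$ for some $e \leq e_0$. Closed points are dense in $\Spec R/P$, so $V_e$ contains a maximal ideal $\m \supseteq P$. Applying Lemma~\ref{lem.usc}, Proposition~\ref{prop.uniform} and Proposition~\ref{prop.fixed} in turn, we get
\begin{equation}\label{eq.chain}
f(S,P) \leq f(S,\m) \leq f_e(S,\m) + \frac{C}{p^e} \leq f_e(R,\m) + \frac{C}{p^e}.
\end{equation}
The right side is less than $\mu$, which proves (a) and (b).

For (c), a very general $h$ satisfies Proposition~\ref{prop.fixed} for all $e$ at once, and we let $e \to \infty$.
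\end{proof}

\begin{remark}\label{rem.DS}
The same proof gives (b) when $X$ is any scheme of finite type over $k$ of pure dimension $d$, which recovers the main theorem of \cite{DS}. Indeed, take $X = \Spec R$ and a filtration of $R$ with factors $R/P_j$, where the $P_j$ are prime. A general $h$ avoids every $P_j$, so $S$ has a filtration with factors $R/(P_j,h)$. Hilbert--Kunz multiplicity is additive in short exact sequences and vanishes on modules of smaller dimension \cite{Mon}. Hence
\[
\eHK(R_P) = \sum_j f(R/P_j,P) \qquad\text{and, for } P \in Y, \qquad \eHK(S_P) = \sum_j f\bigl(R/(P_j,h),P\bigr),
\]
where the sums run over those $j$ with $P_j \subseteq P$ and $\dim R/P_j = d$. Define $V_e$ using the upper semicontinuous function $\sum_j f_e(R/P_j,P)$ and the sum of the constants $C$ for the rings $R/P_j$. (A component on which $\psi$ is constant misses $Y$ and needs no constant.) Adding the inequalities \eqref{eq.chain} over $j$ gives the result.
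\end{remark}

\end{document}
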